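# Multi-particle Anderson localization with power-law interactions, in the symmetrized distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ interacting particles in a strong random potential on $\mathbb Z^d$, or on any graph of polynomial growth. We prove spectral and dynamical localization at all energies for every pair interaction that decays like a positive power of the distance, including the Coulomb interaction. When the power is at least $20dN/\kappa$, the averaged eigenfunction correlator decays exponentially in the symmetrized distance, at a rate at least proportional to the logarithm of the disorder. The only assumption on the potential is $\kappa$-Hölder continuity of its one-site conditional distributions.

## 1. Introduction

### 1.1 The model

Let $\mathcal Z$ be a connected graph whose balls satisfy $|B(a,r)|\le C_0r^d$ for $r\ge1$, where $C_0,d\ge1$. The main example is $\mathbb Z^d$. Fix $N\ge2$. For $1\le n\le N$ let
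$$H^{(n)}=\sum_{j=1}^n\big(-\Delta_j+gV(x_j)\big)+U_n(x)\qquad\text{on }\ell^2(\mathcal Z^n).$$
Here $\Delta_j$ is the graph Laplacian in the variable $x_j$, $U_n$ is a real symmetric function, and $V$ is a real random field. We take $g>0$; for negative $g$, replace $V$ by $-V$. We write $H_\Lambda$ for the compression of $H^{(n)}$ to $\Lambda\subset\mathcal Z^n$.

Our only assumption on the field is:

**(V)** There are $C_V<\infty$ and $\kappa\in(0,1]$ such that, for every site $a$ and every interval $I$,
$$\mathbb P\big(V(a)\in I\mid V(b),\ b\ne a\big)\le C_V|I|^\kappa\quad\text{a.s.}$$

The max-distance and the symmetrized distance are
$$\rho(x,y)=\max_j\operatorname{dist}(x_j,y_j),\qquad \rho_S(x,y)=\min_{\pi\in\mathfrak S_N}\rho(x,\pi y).$$
For $\Omega\subset\mathcal Z$ and $x,y\in\Omega^N$, the eigenfunction correlator is
$$Q_\Omega(x,y)=\sup_{f\text{ Borel},\ |f|\le1}\big|\langle\delta_x,f(H_{\Omega^N})\delta_y\rangle\big|.$$

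### 1.2 Previous results

Multi-particle localization was first proved by Chulaevsky and Suhov [CS1] and by Aizenman and Warzel [AW1]. Many known bounds use the Hausdorff distance $\rho_H\le\rho_S$ between the sets of occupied sites. For $N\ge3$ this is much weaker than $\rho_S$: it vanishes on the pair $(a,a,b)$, $(a,b,b)$.

The table lists the strongest results known to me. All concern the lattice at strong disorder, except [FW], which concerns low energies in the continuum.

| Source | Potential | Interaction | Bound on $\mathbb E Q$ |
|---|---|---|---|
| [AW1] | i.i.d., bounded density | finite range | $e^{-m\rho_H}$ |
| [C1, Thm 2.1] | (V), strong mixing, and regular conditional laws of sample means | $e^{-cr^{1-\theta}}$, $\theta$ small | $e^{-a\ln^{1+c}\rho_S}$ |
| [CS2] | i.i.d., compactly supported, smooth density bounded below on its support | $e^{-r^\beta}$, $\beta>0$ | stretched exponential in $\rho_S$ |
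| [FW] | i.i.d. alloy type, bounded density | $e^{-cr^\beta}$, $\beta\le1$ | $e^{-m\rho_H^\beta}$ |
| [FW] | same | $r^{-\alpha}$, $\alpha>48dN-8d$ | stretched exponential in $\rho_H$ |

The papers [C1] and [CS2] also prove exponential decay of eigenfunctions. The method of [AW1] extends to exponentially decaying interactions [AW2, C2]. The later work [BM] uses $\rho_S$ for finite-range interactions in $d=1$, with potentials as in [CS2].

Aizenman and Warzel [AW2] point out the gap between $\rho_H$ and $\rho_S$, and list Coulomb interactions among the remaining challenges. Chulaevsky [C2] notes that, for $N\ge3$, bounds in $\rho_S$ were available only for a limited class of potentials.

### 1.3 New results

Throughout the paper,
$$p=20dN/\kappa .$$

**Theorem A.** *Assume (V). Let $U_n(x)=\sum_{i<j}u(x_i,x_j)$, where $u$ is real and symmetric and, for some $\alpha>0$,*
$$|u(a,b)|\le C_u\operatorname{dist}(a,b)^{-\alpha}\qquad(a\neq b).$$
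*Put $\zeta=\min(1,\alpha/p)^{N-1}$. There are $g_0,R_*,c>0$ such that the following holds for all $g\ge g_0$ and all finite or infinite $\Omega\subset\mathcal Z$.*

1. *If $\rho_S(x,y)\ge R_*$, then $\ \mathbb E\,Q_\Omega(x,y)\le g^{-c\,\rho_S(x,y)^\zeta}$.*
2. *Almost surely $H_{\Omega^N}$ has pure point spectrum, and every eigenfunction $\psi$ satisfies*
$$|\psi(y)|\le\|\psi\|_\infty\, g^{-c\,|y|\,(\log|y|)^{1-1/\zeta}}\tag{1}$$
*for all large $|y|$. Here $|y|=\rho_S(o,y)$ for a fixed $o\in\Omega^N$.*

*In particular, both bounds are exponential when $\alpha\ge p$.*

Three things are new.

- Localization holds for **every** power $\alpha>0$ and every $N$. This includes attractive and repulsive Coulomb interactions.
- For $\alpha\ge p$ the correlator decays **exponentially in $\rho_S$**. The results above do not give this for $N\ge3$, even with a finite-range interaction. For interactions decaying more slowly than exponentially, they do not give it for any $N\ge2$, even in $\rho_H$.
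- **Only (V) is assumed.** We need no independence, mixing, stationarity, moment condition, or regularity of sample means.

Thus in the main theorem of [C1], hypotheses W2 and W3 can be deleted, U1 can be relaxed to a power law, and $e^{-a\ln^{1+c}\rho_S}$ improves to $g^{-c\rho_S}$.

Theorem A is a special case of a result that allows many-body terms and slower decay. Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\phi(r)=r$ on $[0,1]$ and $\phi(r)/r$ nonincreasing. Set
$$F_1(r)=r,\qquad F_n=F_{n-1}\circ\phi,\qquad F=F_N .$$

**(U)** We have $\liminf_{r\to\infty}F(r)/\log r>0$. Moreover, there are $C_U<\infty$ and $r_0\ge1$ such that
$$\big|U_n(x)-U_{|J|}(x_J)-U_{n-|J|}(x_{J^c})\big|\le C_U\,\phi(r)^{-p}$$
whenever $n\le N$, $\emptyset\ne J\subsetneq\{1,\dots,n\}$, and $\operatorname{dist}(x_i,x_j)\ge r\ge r_0$ for all $i\in J$, $j\in J^c$.

**Theorem B.** *Assume (V) and (U). There are $g_0,R_*,c>0$, depending only on $N,d,C_0,\kappa,C_V,C_U,r_0,\phi$, such that for all $g\ge g_0$ and all $\Omega\subset\mathcal Z$:*

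1. *$\mathbb E\,Q_\Omega(x,y)\le g^{-cF(\rho_S(x,y))}$ whenever $\rho_S(x,y)\ge R_*$.*
2. *$H_{\Omega^N}$ almost surely has pure point spectrum, and for every $x\in\Omega^N$,*
$$\mathbb E\sup_{|f|\le1}\big\|g^{cF(\rho_S(x,\cdot))/2}f(H_{\Omega^N})\delta_x\big\|<\infty .$$
3. *If $F(r)=r^\zeta$ for $r\ge1$, then almost surely every eigenfunction satisfies (1) for all large $|y|$.*

Theorem A is the case $\phi(r)=r^{\min(1,\alpha/p)}$ for $r\ge1$. Two other choices give localization for pair interactions that decay more slowly than any power:

- For every $N$ and $0<\gamma<1$, we may allow $|u|\le Ce^{-(\log r)^\gamma}$ at distance $r$. Take $\log\phi(r)=p^{-1}[(1+\log r)^\gamma-1]$ for $r\ge1$.
- For $N=2$, we may allow $|u|\le C(1+\log r)^{-p}$. Take $\phi(r)=1+\log r$ for $r\ge1$.

The results pass to fermions and bosons by restriction. Indeed, a matrix element of $f(H_{\Omega^N})$, $|f|\le1$, between normalized (anti)symmetrized basis vectors is bounded by $\sum_\pi Q_\Omega(x,\pi y)$.

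As in the works cited above, $g_0$ depends on $N$. I do not claim that $p$ or $\zeta$ is optimal. For $\alpha<p$, the bound (1) misses exponential decay by a power of a logarithm.

### 1.4 Method

Earlier proofs split a spread-out configuration into two clusters and remove the interaction between them perturbatively. The resulting error is only as small as that interaction.

We keep this interaction. We freeze the potential seen by one cluster and treat that cluster as an arbitrary finite-dimensional *bath* for the other. The coupling need only be polynomially small in the dimension. Perturbation theory is used at just one scale, where a polynomially small error suffices to start a length-doubling argument. Clusters can split again, so the induction runs over both the number of particles and the number of nested baths.

The second ingredient is a Wegner estimate without monotonicity (Lemma 1). It replaces the hypothesis on sample means.

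Several ideas are borrowed. The doubling inequality is modelled on [AW1]. Lemma 1 combines Stollmann's device of shifting one coordinate at a time [S] with the polynomial dependence of a determinant on each variable, which is also used in [ETV]. Section 5 uses Chulaevsky's weak separability [C1], the passage from fixed to variable energy of [ETV, CS2], and arguments from [GK] and [vDK]. All of these steps are proved below.

**Conventions.** The positive constants $C,A,c,c'$ depend only on the data listed in Theorem B and may change from line to line. We assume $g\ge g_0\ge2$ and increase $g_0$ finitely many times, depending only on the same data.

Each $F_n$ is nondecreasing, $F_n(1)=1$, and
$$F_n(\theta r)\ge\theta F_n(r)\quad(0\le\theta\le1),\qquad c\log(1+r)\le F_N(r)\le\dots\le F_1(r)=r.\tag{2}$$

## 2. A Wegner estimate without monotonicity

Call a field on a finite set $S$ *regular* if it satisfies (V) with the given $C_V,\kappa$. By the tower property, all finite restrictions of $V$ are regular.

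**Regularity is preserved by conditioning.** If $S'\subset S$, the conditional law of $V|_{S'}$ given $V|_{S\setminus S'}$ is almost surely regular. To see this, note that regularity on $S'$ is equivalent to the countably many inequalities
$$\mathbb P\big(V(a)\in I,\ V|_{S'\setminus\{a\}}\in\mathcal R\big)\le C_V|I|^\kappa\,\mathbb P\big(V|_{S'\setminus\{a\}}\in\mathcal R\big),$$
where $I$ and $\mathcal R$ are half-open intervals and boxes with rational endpoints. By the tower property, each holds almost surely for the conditional law. This fact replaces independence throughout.

**Lemma 1.** *Let $V$ be regular on $S$. Let $T(V)=T_0+g\sum_{a\in S}V(a)T_a$, where $T_0$ and the $T_a$ are nonrandom Hermitian $D\times D$ matrices. Suppose $\sum_{a\in S'}T_a\ge1$ for some $S'\subset S$. Then, for all $\varepsilon>0$,*
$$\mathbb P\big(\operatorname{dist}(0,\sigma(T(V)))\le\varepsilon\big)\le C_V\,|S'|\,D\,(3\varepsilon/g)^\kappa .$$

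No sign condition is imposed on the individual $T_a$.

*Proof.* Write $S'=\{a_1,\dots,a_m\}$. Put $\xi=3\varepsilon/g$ and $V^i=V+\xi\mathbf 1_{\{a_1,\dots,a_i\}}$ for $0\le i\le m$. Let $\lambda_j(V)$ be the ordered eigenvalues of $T(V)$, which are continuous in $V$.

A random variable has at most countably many atoms. So we can choose a nonrandom $\lambda_*\in(\varepsilon,2\varepsilon)$ that almost surely differs from every $\lambda_j(V^i)$.

Let $q_i(v)$ be the value of $\det(T(\cdot)-\lambda_*)$ at the vector obtained from $V^{i-1}$ by replacing its $a_i$-coordinate with $v$. This polynomial has degree at most $D$, and its coefficients do not depend on $V(a_i)$. It is almost surely nonzero, because $q_i(V(a_i))\ne0$.

Suppose $|\lambda_j(V)|\le\varepsilon$ for some $j$. Since $T(V^m)\ge T(V)+3\varepsilon$, we have $\lambda_j(V^0)<\lambda_*<\lambda_j(V^m)$. By continuity, some $q_i$ has a root in $[V(a_i),V(a_i)+\xi]$. Given the other coordinates, this confines $V(a_i)$ to at most $D$ intervals of length $\xi$. Apply (V) and sum over $i$. ∎

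## 3. Particles coupled to nested baths

Put $s=\kappa/4$ and $K=20/\kappa$, so that $Ks=5$ and $p=dNK$.

**Definition.** Let $n\ge1$, $k\ge0$ and $n+k\le N$. An *$(n,k)$-system* consists of the following data:

- a nonempty finite product set $\Lambda=\Omega_1\times\dots\times\Omega_n\subset\mathcal Z^n$;
- a regular field on $S(\Lambda):=\bigcup_j\Omega_j$;
- nonzero finite-dimensional Hilbert spaces $\mathcal K_1,\dots,\mathcal K_k$, for which we write $\mathcal H_i=\ell^2(\Lambda)\otimes\mathcal K_1\otimes\dots\otimes\mathcal K_i$;
- for $1\le i\le k$, an arbitrary nonrandom self-adjoint operator $h_i$ on $\mathcal K_i$;
- for $1\le i\le k$, a nonrandom self-adjoint operator $W_i$ on $\mathcal H_i$ that commutes with every position projection $\Pi_x=|\delta_x\rangle\langle\delta_x|\otimes1$ and satisfies
$$\|W_i\|\le(\dim\mathcal H_i)^{-K}.$$

Its *dimension* is $M=\dim\mathcal H_k$. Its Hamiltonian, with identity factors omitted, is
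$$\mathsf H=H_\Lambda+\sum_{i=1}^k(h_i+W_i)\qquad\text{on }\mathcal H_k.$$

For real $E$, write $G=G(E)=(\mathsf H-E)^{-1}$ and $G(x,y)=\Pi_xG\Pi_y$. Note that $\|G(x,y)\|=\|G(y,x)\|$. For $X\subset\Lambda$, let $\Pi_X=\sum_{x\in X}\Pi_x$, and let $\mathsf H_X$ and $G_X$ be the corresponding compression and its resolvent. If $X$ is a product set, then $\mathsf H_X$ is again an $(n,k)$-system, because dimensions only decrease.

Put $\tau(T)=\min(1,\|T\|^2)$. Let $\nu$ be either a unit point mass or Lebesgue measure on $\mathbb R$, and define
$$\Phi_\nu(x,y)=\int\mathbb E\,\tau\big(G(x,y;E)\big)\,\nu(dE).$$
Including Lebesgue measure will let us treat all energies with no assumption on the tails of $V$.

**Proposition 2.** *There are $A,c,g_0$ such that, for $g\ge g_0$, every $(n,k)$-system satisfies*
$$\Phi_\nu(x,y)\le(gM)^A\,g^{-cF_n(\rho(x,y))}$$
*for all $x,y\in\Lambda$ and all $\nu$ as above.*

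The proof occupies Section 4. We first collect some tools.

### 3.1 A priori bounds

Apply Lemma 1 with $T_a$ equal to the number of particles at $a$. Since $|S(\Lambda)|\le NM$, we get
$$\mathbb P(\|G\|>t)\le CM^2(gt)^{-\kappa}\qquad(t>0).$$
The same holds for every $G_X$. In particular, at a fixed energy all these resolvents exist almost surely. Integrating the tail bound gives
$$\mathbb E\|G\|^s\le CM^{1/2}g^{-s},\qquad\mathbb E\|G\|^{2s}\le CMg^{-2s}.\tag{3}$$

For both types of $\nu$ we have
$$(\mathbb P\otimes\nu)(\|G\|>t)\le CM^2t^{-\kappa}\quad(t\ge1),\qquad\int\tau(G(E))\,\nu(dE)\le4M.\tag{4}$$
For Lebesgue measure, both bounds follow from $\|G(E)\|=\operatorname{dist}(E,\sigma(\mathsf H))^{-1}$.

In particular $\Phi_\nu\le4M$. Hence a bound of the form $\Phi_\nu\le(gM)^Ag^{-cF_n(r)}$ is trivial for $r$ in any fixed bounded range, after increasing $A$.

**Lemma 3.** *Fix $E$. Suppose $\mathbb E\,\tau(G(x,y))\le(gM)^Ag^{-cf}$ for some $f\ge0$. Then, for large $g$,*
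$$\mathbb E\|G(x,y)\|^s\le\tfrac12Mg^{-c'f}.$$
*Neither $c'>0$ nor the threshold for $g$ depends on $M$ or $f$.*

*Proof.* Let $Y=\|G(x,y)\|$ and write $Y=\min(1,Y)\max(1,Y)$. The Cauchy–Schwarz and Jensen inequalities, together with (3), give
$$\mathbb EY^s\le CM^{1/2}\big((gM)^Ag^{-cf}\big)^{s/2}.$$
By (3) we also have $\mathbb EY^s\le CM^{1/2}g^{-s}$. Take the weighted geometric mean of these two bounds, giving the first the weight $1/(A+2)$. The result is at most $Cg^{-s/2}Mg^{-c'f}$, with $c'=cs/(2A+4)$. ∎

### 3.2 Resolvent inequalities

Two configurations are *neighbours* if they differ by one step of one particle. For $X\subset\Lambda$, let $\partial X$ be the set of points of $X$ that have a neighbour in $\Lambda\setminus X$. Put
$$\Gamma_X=\Pi_X\mathsf H\,\Pi_{\Lambda\setminus X},\qquad\gamma_X(x)=\Big(\sum_{w\in\partial X}\|G_X(x,w)\|^2\Big)^{1/2}.$$
Only the Laplacian contributes to $\Gamma_X$. Thus $\|\Gamma_X\|\le NC_0$ and $\|\Pi_xG_X\Gamma_X\|\le C\gamma_X(x)$.

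The identity $\Pi_X(\mathsf H-E)G\,\Pi_{\Lambda\setminus X}=0$ gives
$$\Pi_XG\,\Pi_{\Lambda\setminus X}=-G_X\Gamma_XG\,\Pi_{\Lambda\setminus X}.\tag{5}$$
Therefore
$$\|G(x,y)\|\le C\gamma_X(x)\|G\|\qquad(x\in X,\ y\notin X).\tag{6}$$

**Lemma 4.** *Let $R\ge1$ be an integer, and let $\operatorname{dist}(a,a')\ge2R+2$. Put*
$$X=\Lambda\cap B(a,R)^n,\qquad X'=\Lambda\cap B(a',R)^n,\qquad S_0=B(a,R)\cup B(a',R).$$
*Let $\Pi$ project onto the configurations with at least one particle outside $S_0$. Then, for $x\in X$ and $y\in X'$,*
$$\|G(x,y)\|\le C\,\gamma_X(x)\,\|\Pi G\Pi\|\,\gamma_{X'}(y).\tag{7}$$
*Moreover, at each fixed energy,*
$$\mathbb E\big[\|\Pi G\Pi\|^s\,\big|\,V|_{S_0}\big]\le CM^{1/2}g^{-s}.\tag{8}$$

*Proof.* A point of $\Lambda\setminus X$ with a neighbour in $X$ has a particle at distance exactly $R+1$ from $a$. That particle lies outside $S_0$. So $\Gamma_X=\Gamma_X\Pi$, and likewise $\Gamma_{X'}=\Gamma_{X'}\Pi$. Also $\Pi\le\Pi_{\Lambda\setminus X'}$. Using (5) for $X$ and its adjoint for $X'$, we obtain
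$$G(x,y)=\Pi_xG_X\Gamma_X\,(\Pi G\Pi)\,\Gamma_{X'}^*G_{X'}\Pi_y .$$
This proves (7).

On the range of $\Pi$, the operator $\Pi G\Pi$ is the inverse of the Schur complement
$$\Pi(\mathsf H-E)\Pi-\Pi\mathsf H\Pi^\perp\big(\Pi^\perp(\mathsf H-E)\Pi^\perp\big)^{-1}\Pi^\perp\mathsf H\Pi .$$
The second term is self-adjoint and depends only on $V|_{S_0}$. On the range of $\Pi$, the particle numbers at sites outside $S_0$ sum to at least $1$. So Lemma 1 applies conditionally on $V|_{S_0}$, and (8) follows as (3) did. ∎

## 4. Proof of Proposition 2

We use induction on $n$ and, for fixed $n$, induction on $k$. When treating $(n,k)$ we may therefore assume the proposition

- for $(n',k+1)$ with $1\le n'<n$, and
- for $(n,k-1)$, if $k\ge1$.

For $(n,k)=(1,0)$ the argument uses neither assumption. There are finitely many pairs $(n,k)$, so the final constants can be chosen uniformly.

### Step 1. Spread-out configurations

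Write $\operatorname{diam}x=\max_{i,j}\operatorname{dist}(x_i,x_j)$. We claim that, in every $(n,k)$-system and for every $r>0$,
$$\Phi_\nu(x,y)\le(gM)^Ag^{-cF_n(r)}\quad\text{if }\rho(x,y)\ge r\text{ and }\max(\operatorname{diam}x,\operatorname{diam}y)\ge r.\tag{9}$$

This is vacuous for $n=1$. For $n\ge2$, we may assume by symmetry that $\operatorname{diam}x\ge r$. We may also assume that $r$ is large.

There is a nontrivial partition $J,J^c$ of the particles with $\operatorname{dist}(x_i,x_j)\ge r/N$ for all $i\in J$, $j\in J^c$. Otherwise any two particles would be joined by a chain of fewer than $N$ steps, each shorter than $r/N$.

Let $\theta\le1/(4N)$ be a small constant, fixed below, and let $\ell=\lfloor\theta\phi(r)\rfloor$. By (2), $\phi(r)\to\infty$. So for large $r$ we have $\ell\ge\theta\phi(r)/2\ge1$ and $r/(2N)\ge r_0$. Put
$$X=\{z\in\Lambda:\rho(x,z)\le\ell\}=X_J\times X_{J^c}.$$
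Since $\ell\le r/(4N)$, the sets $S(X_J)$ and $S(X_{J^c})$ are at distance at least $r/(2N)$. By (U) and (2),
$$H_X=H_{X_J}\otimes1+1\otimes H_{X_{J^c}}+W,\qquad\|W\|\le C_U(2N)^p\phi(r)^{-p},$$
where $W$ is a nonrandom multiplication operator. On the other hand,
$$|X|^K\le(C_0\ell^d)^{NK}\le C_0^{NK}\theta^p\phi(r)^p .$$
Fix $\theta$ so small that these two bounds imply $\|W\|\le|X|^{-K}$.

Now condition on $V|_{S(X_{J^c})}$. Then $\mathsf H_X$ is a $(|J|,k+1)$-system over $X_J$, of dimension at most $M$. Its first bath is $\ell^2(X_{J^c})$, with Hamiltonian $H_{X_{J^c}}$ and coupling $W$. The old baths follow in their original order. Their couplings still satisfy the norm bounds and commute with the positions of the particles in $J$. The same holds with $J$ and $J^c$ exchanged.

Let $w\in\partial X$. Then $\rho(x,w)=\ell$. Exchanging $J$ and $J^c$ if necessary, we have $\rho(x_J,w_J)=\ell$. Clearly $\|G_X(x,w)\|\le\|\Pi_{x_J}G_X\Pi_{w_J}\|$, and by (2),
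$$F_{|J|}(\ell)\ge F_{n-1}\big(\theta\phi(r)/2\big)\ge(\theta/2)F_n(r).$$
Apply the induction hypothesis conditionally and then average. This gives
$$\int\mathbb E\,\tau(G_X(x,w))\,d\nu\le(gM)^Ag^{-cF_n(r)}.$$

Finally, $y\notin X$. For $t\ge1$, inequality (6) gives $\tau(G(x,y))\le Ct^2\sum_{w\in\partial X}\tau(G_X(x,w))$ on the set $\{\|G\|\le t\}$. By (4),
$$\Phi_\nu(x,y)\le CM^2t^{-\kappa}+Ct^2M(gM)^Ag^{-cF_n(r)}.$$
The choice $t=g^{cF_n(r)/4}$ proves (9), with new constants.

### Step 2. The doubling inequality

Fix an energy $E$ and the nonrandom data of an $(n,k)$-system of dimension $M$. Let
$$R_i=3\cdot2^i-2\qquad(i\ge0).$$
Then $R_{i+1}=2R_i+2$ and $2^i\le R_i\le3\cdot2^i$.

Call $(\Lambda',a,x,y)$ *$i$-admissible* if:

- $\Lambda'\subset\Lambda\cap B(a,R_i)^n$ is a product set containing $x$ and $y$;
- $x$ has a particle at $a$, and $\operatorname{diam}x\le R_i/2$;
- $y$ has a particle at distance exactly $R_i$ from $a$.

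These conditions imply $\rho(x,y)\ge R_i/2$. Define
$$b_i=\sup\mathbb E\|G_{\Lambda'}(x,y)\|^s ,$$
where the supremum runs over all $i$-admissible quadruples and **all regular fields** on $S(\Lambda')$. An empty supremum is $0$.

The dimension of $\mathsf H_{\Lambda'}$ in an $i$-admissible quadruple is at most
$$m_i:=\begin{cases}(C_03^d)^N\,2^{idN},&k=0,\\ M,&k\ge1.\end{cases}$$
By (3), $b_i\le Cm_i^{1/2}g^{-s}$. We claim that
$$b_{i+1}\le\max\big\{m_{i+1}^3\,b_i^2,\ \ m_{i+1}\,g^{-cF_n(2^{i+1})}\big\}.\tag{10}$$

Let $(\Lambda',a,x,y)$ be $(i+1)$-admissible. Suppose first that $x$ or $y$ has diameter greater than $R_i/2$. Apply (9) to $\mathsf H_{\Lambda'}$ with $r=R_i/2\ge2^{i+1}/4$. Lemma 3 and (2) then give the second term in (10).

Otherwise, let $a'$ be the position of a particle of $y$ with $\operatorname{dist}(a,a')=2R_i+2$. Apply Lemma 4 to $\mathsf H_{\Lambda'}$ with $R=R_i$. The two outer factors in (7) depend only on $V|_{S_0}$, so (8) yields
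$$\mathbb E\|G_{\Lambda'}(x,y)\|^s\le Cm_{i+1}^{1/2}g^{-s}\sum_{w\in\partial X}\sum_{w'\in\partial X'}\mathbb E\big[\|G_X(x,w)\|^s\,\|G_{X'}(y,w')\|^s\big].$$
Both $(X,a,x,w)$ and $(X',a',y,w')$ are $i$-admissible. The sets $S(X)$ and $S(X')$ are disjoint. Conditioning on $V|_{S(X')}$ therefore shows that each expectation in the sum is at most $b_i^2$. There are at most $m_{i+1}^2$ terms, and $Cg^{-s}\le1$ for large $g$. This proves (10).

### Step 3. Decoupling the last bath

Suppose $k\ge1$. We claim that, for every $i$,
$$b_i\le\max\big\{Mg^{-cF_n(2^i)},\ \ M^{-4}g^{-s}\big\}.\tag{11}$$

Take an $i$-admissible quadruple. Let $G^0$ be the resolvent of $\mathsf H_{\Lambda'}$ with $W_k$ replaced by $0$. Diagonalizing $h_k$ gives
$$G^0(E)=\bigoplus_\lambda G'(E-\lambda).$$
Here $\lambda$ runs over the nonrandom eigenvalues of $h_k$, with multiplicity, and $G'$ is the resolvent of an $(n,k-1)$-system of dimension at most $M/\dim\mathcal K_k$. Apply the induction hypothesis and Lemma 3 to each summand, and sum over $\lambda$. Since $\rho(x,y)\ge2^i/2$, we get
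$$\mathbb E\|G^0(x,y)\|^s\le\tfrac12Mg^{-cF_n(2^i)}.$$

Next, $G_{\Lambda'}-G^0=-G_{\Lambda'}W_kG^0$. We have $\|W_k\|^s\le M^{-Ks}=M^{-5}$, where $M$ is the dimension of the fixed, unrestricted system. By Cauchy–Schwarz and (3),
$$\mathbb E\|G_{\Lambda'}-G^0\|^s\le M^{-5}\cdot CMg^{-2s}\le\tfrac12M^{-4}g^{-s}.$$
Adding the two estimates proves (11).

### Step 4. Solving the recursion

Choose $c_1\in(0,s]$ no larger than the constants $c$ in (10) and, if $k\ge1$, in (11). Put
$$\varepsilon_i=g^{-c_1F_n(2^i)/10}.$$
By (2), $\varepsilon_i^2\le\varepsilon_{i+1}\le\varepsilon_i$ and $\varepsilon_i\to0$. We show that
$$b_i\le M\varepsilon_i\qquad\text{for all }i\ge0.\tag{12}$$

*Case $k=0$.* Put $\beta_i=m_{i+2}^3b_i$. Since $m_{i+1}m_{i+3}=m_{i+2}^2$, inequality (10) gives
$$\beta_{i+1}\le\max\{\beta_i^2,\ m_{i+3}^4\,\varepsilon_{i+1}^{10}\}.$$
By (2), $F_n(2^i)\ge c(i+1)$. So for large $g$ we have $m_{i+2}^4\varepsilon_i^9\le1$ for all $i$. Also $\beta_0\le Cg^{-s}\le\varepsilon_0$ for large $g$. By induction, $\beta_i\le\varepsilon_i$ for all $i$, which implies (12).

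*Case $k\ge1$.* Put $\beta_i=M^3b_i$. Then (10) and (11) give
$$\beta_{i+1}\le\max\{\beta_i^2,\ M^4\varepsilon_{i+1}^{10}\},\qquad\beta_i\le\max\{M^4\varepsilon_i^{10},\ M^{-1}g^{-s}\}.$$
Let $i_0$ be the first index with $\varepsilon_{i_0}^2\le M^{-1}$. For $i\ge i_0$ we have $M^4\varepsilon_i^{10}\le\varepsilon_i$.

We also have $M^{-1}g^{-s}\le\varepsilon_{i_0}$. If $i_0=0$, this follows from $c_1\le s$. If $i_0>0$, it follows from $\varepsilon_{i_0}\ge\varepsilon_{i_0-1}^2>M^{-1}$.

Hence $\beta_{i_0}\le\varepsilon_{i_0}$, and by induction $\beta_i\le\varepsilon_i$ for all $i\ge i_0$. For $i<i_0$ we have $\varepsilon_i>M^{-1/2}$, so the a priori bound gives $b_i\le M^{1/2}\le M\varepsilon_i$.

This proves (12). Neither $c_1$ nor the threshold for $g$ depends on $E$ or on the system.

### Step 5. Closing the induction

Let $r=\rho(x,y)$. We may assume $r\ge4$. Take the largest $i$ with $R_i\le r/4$. Then $2R_i+2\le r$ and $2^i\ge r/24$.

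If $x$ or $y$ has diameter greater than $R_i/2$, the proposition follows from (9) and (2).

Otherwise choose $j$ with $\operatorname{dist}(x_j,y_j)=r$. Apply Lemma 4 with $a=x_j$, $a'=y_j$ and $R=R_i$. Let $t\ge1$. On the set where $\|G\|$, $\|G_X\|$ and $\|G_{X'}\|$ are all at most $t$, inequality (7) gives
$$\tau(G(x,y))\le CMt^6\,\tau(G_{X'})\sum_{w\in\partial X}\tau(G_X(x,w)).$$
Each $(X,a,x,w)$ is $i$-admissible, and $\tau(T)\le\|T\|^s$. So (12) gives, at every energy,
$$\mathbb E\big[\tau(G_X(x,w))\,\big|\,V|_{S(X')}\big]\le M\varepsilon_i .$$
Integrate in $E$ and use both parts of (4):
$$\Phi_\nu(x,y)\le CM^2t^{-\kappa}+CM^4t^6\varepsilon_i .$$
Take $t=\varepsilon_i^{-1/12}$. Since $F_n(2^i)\ge F_n(r)/24$, this is the required bound. ∎

## 5. Proof of Theorem B

Fix $\Omega\subset\mathcal Z$. For $z\in\Omega^N$ and an integer $L\ge1$, let
$$X(z,L)=\{w\in\Omega^N:\rho(z,w)\le L\}.$$
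This is a finite product set, so it defines an $(N,0)$-system. Boundaries are now taken relative to $\Omega^N$.

### 5.1 All energies at once

**Proposition 5.** *There are $c_2,L_*,g_0>0$ with the following property. Let $g\ge g_0$, $L\ge L_*$ and $\rho_S(x,y)\ge4NL$, and put $q_L=g^{-c_2F(L)}$. Outside an event of probability at most $q_L$, for every $E\in\mathbb R$ there is $z\in\{x,y\}$ such that every solution of $H_{\Omega^N}\psi=E\psi$ satisfies*
$$|\psi(z)|\le\frac{q_L}{|X(z,L+1)|}\sum_{w\in X(z,L+1)}|\psi(w)|.\tag{13}$$

*Proof.* Write $X_z=X(z,L)$, $\Sigma_z=\sigma(H_{X_z})$ and $m=(C_0(L+1)^d)^N$. Every $w\in\partial X_z$ has $\rho(z,w)=L$. With $A,c$ from Proposition 2, put $\eta=g^{-cF(L)/6}$. Then
$$\mathbb E\int_{\mathbb R}\tau\big(G_{X_z}(z,w;E)\big)\,dE\le(gm)^A\eta^6\qquad(w\in\partial X_z).\tag{14}$$
We exclude two events.

*First event: a large Green function away from the spectrum.* Suppose that for some $z\in\{x,y\}$, $w\in\partial X_z$ and $E\in\mathbb R$,
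$$\operatorname{dist}(E,\Sigma_z)\ge\eta\quad\text{and}\quad|G_{X_z}(z,w;E)|\ge\eta .$$
For $|E'-E|\le\eta^3/4$, the resolvent identity gives $\|G_{X_z}(E')-G_{X_z}(E)\|\le\eta/2$. Hence the energy integral in (14) is at least $\eta^5/8$. By Markov's inequality and a union bound, the first event has probability at most $16m(gm)^A\eta$.

*Second event: $\operatorname{dist}(\Sigma_x,\Sigma_y)\le2\eta$.* Consider the $2N$ labelled points $x_1,\dots,x_N,y_1,\dots,y_N$. Join two of them when their distance is at most $2L$. Each connected component has diameter less than $4NL$.

If every component contained equally many $x$-points and $y$-points, matching them would give $\rho_S(x,y)<4NL$. So some component contains $n_x$ points of $x$ and $n_y<n_x$ points of $y$.

Let $S'$ be the union of the balls of radius $L$ around the points of this component. The balls of radius $L$ around all other points are disjoint from $S'$. Thus every configuration in $X_x$ has exactly $n_x$ particles in $S'$, and every configuration in $X_y$ has exactly $n_y$.

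Apply Lemma 1 to
$$T(V)=H_{X_x}\otimes1-1\otimes H_{X_y}.$$
Its spectrum is $\Sigma_x-\Sigma_y$, and $\sum_{a\in S'}T_a=n_x-n_y\ge1$. Also $D\le m^2$ and $|S'|\le2Nm$. So the second event has probability at most $Cm^3\eta^\kappa$.

*Conclusion.* Suppose neither event occurs, and let $E\in\mathbb R$. Then $\operatorname{dist}(E,\Sigma_z)\ge\eta$ for some $z\in\{x,y\}$. Hence $|G_{X_z}(z,w;E)|<\eta$ for all $w\in\partial X_z$. Every solution $\psi$ satisfies $\psi|_{X_z}=-G_{X_z}\Gamma_{X_z}\psi$, so
$$|\psi(z)|\le C\eta\sum_{w\in X(z,L+1)}|\psi(w)| .$$
This is (13) with $Cm\eta$ in place of $q_L$.

Both $Cm\eta$ and the total excluded probability are at most $(gm)^{A'}\eta^\kappa$, for a constant $A'$. By (2), $\log m\le CF(L)$, so $m^{A'}\le\eta^{-\kappa/4}$ for large $g$. Since $F(L)\to\infty$, we have $g^{A'}\le\eta^{-\kappa/4}$ for $L\ge L_*$, with $L_*$ independent of $g$. The proposition follows with $q_L=\eta^{\kappa/2}$. ∎

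### 5.2 Part 1: the correlator

First let $\Omega$ be finite, and let $(\psi_j)$ be an orthonormal eigenbasis of $H_{\Omega^N}$. Then
$$Q_\Omega(x,y)\le\sum_j|\psi_j(x)\psi_j(y)|,\qquad\sum_j|\psi_j(w)\psi_j(w')|\le1\quad\text{for all }w,w'.$$
Take $L=\lfloor\rho_S(x,y)/(4N)\rfloor$, and choose $R_*$ so that $L\ge\max(1,L_*)$.

Outside the exceptional event of Proposition 5, apply (13) to each $\psi_j$, at $x$ or at $y$. This gives $Q_\Omega(x,y)\le2q_L$. Since always $Q_\Omega\le1$, we get $\mathbb EQ_\Omega(x,y)\le3q_L$. By (2), $F(L)\ge F(\rho_S(x,y))/(8N)$. Part 1 follows for finite $\Omega$, the factor $3$ being absorbed for large $g$.

For infinite $\Omega$, take finite sets $\Omega_j\uparrow\Omega$. The operator $H_{\Omega^N}$ is a bounded perturbation of a real multiplication operator, so finitely supported functions form a core. On each such function, $H_{\Omega_j^N}\oplus0$ eventually agrees with $H_{\Omega^N}$. Hence these operators converge to $H_{\Omega^N}$ in the strong resolvent sense.

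The correlator is the total variation of a spectral measure, so the supremum defining it may be restricted to continuous compactly supported $f$. Therefore $Q_\Omega\le\liminf_jQ_{\Omega_j}$, and Fatou's lemma completes the proof.

### 5.3 Part 2: dynamical and spectral localization

There are at most $Cr^{dN}$ configurations $y$ with $\rho_S(x,y)\le r$, for $r\ge1$. By part 1 and (2), for large $g$,
$$\sum_y g^{cF(\rho_S(x,y))/2}\,\mathbb EQ_\Omega(x,y)<\infty .$$
This gives the stated moment bound. It also shows that, almost surely, for every $x$,
$$\lim_{r\to\infty}\ \sup_{t\in\mathbb R}\sum_{y:\,\rho_S(x,y)>r}\big|\langle\delta_y,e^{-itH_{\Omega^N}}\delta_x\rangle\big|^2=0 .$$
By the RAGE theorem [AW3, Ch. 2], a vector whose evolution stays in finite sets in this uniform sense lies in the pure point subspace. The vectors $\delta_x$ form a basis, so the spectrum is pure point.

### 5.4 Part 3: decay of all eigenfunctions

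For $r=2^j$ with $j$ large, put $L=\lceil(\log r)^{1/\zeta}\rceil$. Then $q_L\le r^{-c_2\log g}$. There are at most $Cr^{2dN}$ pairs $x,w$ with $|x|,|w|\le3r$. Take $g$ so large that $c_2\log g>2dN$. By the Borel–Cantelli lemma, almost surely for all large $j$, the conclusion of Proposition 5 holds for all such pairs with $\rho_S(x,w)\ge4NL$.

Fix such a realization and an eigenfunction $\psi\in\ell^2(\Omega^N)$. Let $x$ maximize $|\psi|$. Since $q_L<1$, inequality (13) fails at $x$ for every $L$. For large $j$ we have $|x|\le r/4$ and $4NL\le r/4$. So (13) holds at every $w$ with $r/2\le|w|\le3r$. In particular, for these $w$,
$$|\psi(w)|\le q_L\max_{\rho(w,w')\le L+1}|\psi(w')| .$$
Starting from any $y$ with $r\le|y|<2r$, we can iterate this inequality $\lfloor r/(2L+2)\rfloor$ times. Hence
$$|\psi(y)|\le\|\psi\|_\infty\,g^{-c_2L^\zeta\lfloor r/(2L+2)\rfloor}\le\|\psi\|_\infty\,g^{-c|y|(\log|y|)^{1-1/\zeta}} .$$
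This proves Theorem B, and with it Theorem A. ∎
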